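\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TQ}{\mathcal{TQ}}
\newcommand{\MQ}{\mathcal{MQ}}
\newcommand{\MLP}{\mathcal{MLP}^{-}}
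\newcommand{\uu}{\tilde{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Quartic differentials and light-like polygons]{Polynomial quartic differentials and light-like polygons via recessive vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tamburelli and Wolf that identifies polynomial quartic differentials on the plane with a component of the moduli space of negative light-like polygons in $\Ein^{1,2}$. Each vertex is obtained as a recessive vector of the structure equations of a maximal surface in $\h^{2,2}$, by one application of Gr\"onwall's inequality. No sharp decay rate and no Stokes matrix is needed. The same estimate yields their description of the flats asymptotic to the associated minimal surface in $\Sp(4,\R)/\U(2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
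\tableofcontents

\section*{Introduction}

A recurring phenomenon in higher rank Teichm\"uller theory is that a harmonic map of the plane governed by a polynomial differential has a polygon at infinity. For harmonic maps to $\h^2$ and quadratic differentials, this was discovered by Han, Tam, Treibergs and Wan (\cite{HTTW95}). Dumas and Wolf (\cite{DW15}) used affine spheres to match polynomial cubic differentials with convex projective polygons, and Tamburelli (\cite{Tam19}) used anti-de Sitter geometry to match polynomial quadratic differentials with light-like polygons in $\Ein^{1,1}$.

The case of $\Sp(4,\R)$ was settled by Tamburelli and Wolf (\cite{TW20}). We give new proofs of their Theorems A and B. The first concerns minimal surfaces in the symmetric space.

\begin{thmx}\label{thmA}
To each polynomial quartic differential $q_4$ of degree $n\geq1$ there is associated a conformal harmonic map $f:\C\to\Sp(4,\R)/\U(2)$ with $\tr((\partial f)^4)=q_4$. A neighbourhood of infinity is covered by $2(n+4)$ sectors, on which $f$ is uniformly asymptotic to $2(n+4)$ distinct maximal flats. Consecutive flats have exactly four Weyl chambers at infinity in common, and these are adjacent. Among these maps, the cycle of flats determines $f$ and $q_4$ up to an affine change of the variable.
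\end{thmx}

When $n=0$ the map $f$ parametrizes a single flat. The second result is the main theorem of \cite{TW20}. Write $\MQ_n$ for the moduli space of polynomial quartic differentials of degree $n$, and $\MLP_N$ for that of future-directed negative light-like polygons in $\Ein^{1,2}$ with $N$ vertices.

\begin{thmx}\label{thmB}
For every $n\geq0$, sending a differential to the boundary at infinity of its maximal surface in $\h^{2,2}$ defines a homeomorphism from $\MQ_n$ onto a connected component of $\MLP_{n+4}$.
\end{thmx}

We keep the outline of \cite{DW15} and \cite{TW20}: the boundary map is continuous, proper and injective, and invariance of domain applies. The simplification lies in the individual steps.

The main one concerns the boundary. In \cite{TW20} the whole moving frame is compared with that of a flat surface. This involves conjugating the error by exponentially large matrices, so one needs the exact decay rate of each of its components, and then the Stokes matrices relating different sectors. We follow only the fastest growing column of the frame. For this column, any integrable bound on the error suffices. Its rescaled limit is a constant vector $v_k$, which is \emph{recessive}: its norm in the moving frame decays at the fastest possible rate. One formula for $v_k$ (Proposition~\ref{prop:recessive}) gives the vertices, the scalar products of nearby vertices, their continuity in the differential, and the flats of Theorem~\ref{thmA}.

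The other steps become short as well. Hitchin's equations form a gradient system with convex potential, so one inequality gives comparison, decay and uniqueness. Negativity of the polygon follows from a winding number. Properness comes from the fact that the five diagonals of a pentagon form an odd cycle. Injectivity needs only the ordinary maximum principle. Finally, we apply invariance of domain before taking quotients, so no normal form for polygons is required.

Several of these ideas have a history. Recessive solutions are classical in the theory of differential equations with polynomial coefficients (\cite{Sib75}), and Alday and Maldacena (\cite{AM09}) used them to describe null polygons in anti-de Sitter space. Our estimate for them is the easiest case of Levinson's theorem (\cite{Lev48}). Rescaling at a zero of the differential to prove properness is taken from \cite{TW20}. Maximizing the scalar product between two maximal surfaces is an idea of Collier, Tholozan and Toulisse (\cite{CTT19}), carried to non-compact settings in \cite{TW20}, \cite{LTW24} and \cite{SST23}. Summing over matched bases in Lemma~\ref{lm:unique} follows our recollection of the argument in \cite{SST23}.

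Parts of Theorem~\ref{thmB} can today be deduced from more general results. Li and Mochizuki (\cite{LM20}) solved the cyclic Hitchin equations on all non-compact surfaces. The asymptotic Plateau problem was solved in \cite{LTW24} and \cite{SST23}. Building on \cite{LTW24}, Moriani (\cite{Mor25}) characterized the maximal surfaces in $\h^{2,n}$ with polygonal boundary. We use none of these results, and none from \cite{TW20}. The analysis we assume is textbook material on scalar elliptic equations (\cite{GT01}): maximum principles, interior and boundary estimates, and the inequalities of Harnack and Trudinger.

Sections~\ref{sec:background}--\ref{sec:homeo} prove Theorem~\ref{thmB}, and Section~\ref{sec:minimal} proves Theorem~\ref{thmA}. We do not revisit the estimates along rays of differentials on closed surfaces in \cite{TW20}.

\section{Background material}\label{sec:background}

\subsection{The space $\R^{2,3}$}
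Let $E=\R^2\oplus\R^3$, with the form $\ip{v}{v'}=v_+\cdot v'_+-v_-\cdot v'_-$ and the projection $\pr(v)=v_+$. A plane on which the form is non-negative is the graph of a linear map $\R^2\to\R^3$ of norm at most $1$. Such planes form a connected family, and $\pr$ orients each of them. The isometries preserving these orientations form the ten-dimensional group $G=\{\pm\mathrm{Id}\}\times\SO_0(2,3)$.

We work in the double covers of $\h^{2,2}$ and $\Ein^{1,2}$. These are the quadric $\{\ip vv=-1\}$ and the set of isotropic rays, which we identify with $S^1\times S^2\subset E$. For $\xi,\xi'\in S^1\times S^2$,
\begin{equation}\label{eq:cos}
\ip{\xi}{\xi'}=\cos d(\xi_+,\xi'_+)-\cos d(\xi_-,\xi'_-).
\end{equation}
In particular,
\begin{equation}\label{eq:fibre}
\xi_+=\xi'_+\ \text{ and }\ \ip{\xi}{\xi'}\leq0\quad\Longrightarrow\quad\xi=\xi'.
\end{equation}

\subsection{Moduli space of light-like polygons}

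\begin{defi}
For $N\geq4$, let $\cP_N$ be the space of tuples $p=(p_k)_{k\in\Z_N}$ of isotropic rays such that
\[
\ip{p_k}{p_{k+1}}=0,\qquad \ip{p_j}{p_k}<0\ \text{ if } j-k\neq0,\pm1,\qquad \det(\pr\,p_k,\pr\,p_{k+1})>0 .
\]
The $k$-th \emph{edge} consists of the rays in the convex cone generated by $p_k$ and $p_{k+1}$. The union of the edges is denoted $\Lambda(p)$.
\end{defi}

Two points of $\Lambda(p)$ have non-positive product, and are orthogonal only when they lie on a common edge. So the vertices are the points of $\Lambda(p)$ with no neighbourhood consisting of mutually orthogonal points. By \eqref{eq:fibre}, $\Lambda(p)$ is a graph over $S^1$; in particular it winds once around $S^1\times S^2$.

An element of $\cP_N$ is thus a future-directed negative light-like polygon in the sense of \cite{TW20}, together with a marked vertex and one of its two lifts. The lifts are exchanged by $-\mathrm{Id}$, so
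\[
\MLP_N=\cP_N/(G\times\Z_N),
\]
where $\Z_N$ shifts the indices.

\begin{lemma}\label{lm:manifold}
The space $\cP_N$ is a manifold of dimension $2N$.
\end{lemma}
\begin{proof}
Consider the $2N$ equations $\ip{v_k}{v_k}=\ip{v_k}{v_{k+1}}=0$ on $E^N$, at a point representing an element of $\cP_N$. A linear relation among their differentials reads $2\lambda_kv_k+\mu_kv_{k+1}+\mu_{k-1}v_{k-1}=0$ for all $k$. Pairing with $v_{k-1}$ gives $\mu_k=0$ for all $k$, and then $\lambda_k=0$. The remaining conditions are open. Passing from vectors to rays leaves dimension $5N-2N-N$.
\end{proof}

Negativity can be checked on nearby vertices, once the winding number is known.

\begin{lemma}\label{lm:local}
Let $(p_k)_{k\in\Z_N}$ be isotropic rays with $\ip{p_k}{p_{k+1}}=0$ and $\ip{p_{k-1}}{p_{k+1}}<0$ for all $k$. If the closed path of edges projects to $S^1$ with degree one, then $p\in\cP_N$.
\end{lemma}
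\begin{proof}
Pairing with $p_{k-1}$ shows that $p_k$ and $p_{k+1}$ are independent. So each edge projects injectively onto an arc shorter than $\pi$. Interior points of two consecutive edges have negative product, hence different projections. The projected path therefore never turns back, and it traverses $S^1$ once counterclockwise.

The union of the edges is then the graph of a map $\gamma:S^1\to S^2$. By \eqref{eq:cos}, $\gamma$ is an isometry on each of the $N$ arcs, so it is $1$-Lipschitz. Suppose $\ip{p_j}{p_k}\geq0$ with $j-k\neq0,\pm1$. By \eqref{eq:cos}, $\gamma$ is then an isometry on a shortest arc joining the projections of $p_j$ and $p_k$. The points over this arc are mutually orthogonal and include three consecutive vertices, a contradiction.
\end{proof}

\subsection{Moduli space of polynomial quartic differentials}
From now on $N=n+4$. An affine map $T$ of $\C$ acts on differentials $q(z)dz^4$ by $T^*q=(q\circ T)(T')^4$, and $\MQ_n$ is the quotient of the polynomials of degree $n$ by this action. Let $n\geq1$, and let $\TQ_n\cong\C^{n-1}$ be the set of monic polynomials of degree $n$ with no term in $z^{n-1}$. Every orbit meets $\TQ_n$. For $q\in\TQ_n$, one has $T^*q\in\TQ_n$ exactly when $T$ is a rotation $z\mapsto e^{2\pi ij/N}z$. Hence $\MQ_n=\TQ_n/\Z_N$.

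\section{Existence}\label{sec:existence}

In this section we solve Hitchin's equations for a non-zero polynomial $q$ and build the maximal surface. With $\Delta=\partial_z\partial_{\bar z}$, the equations for $u=(u_1,u_2)$ are
\begin{equation}\label{eq:toda}
\Delta u_1=e^{u_1-u_2}-|q|^2e^{-2u_1},\qquad \Delta u_2=e^{2u_2}-e^{u_1-u_2}.
\end{equation}
Away from the zeros of $q$ they are solved by $u^0=(\frac34,\frac14)\log|q|$. We put $\uu=u-u^0$. A holomorphic change of coordinate $\phi$ preserves the system and the function $\uu$, provided $q$ is replaced by $(q\circ\phi)(\phi')^4$ and $u$ by $u\circ\phi+(3,1)\log|\phi'|$. Inequalities between pairs are meant componentwise.

When $q$ is monic of degree $n$, we use near infinity the multivalued coordinate
\begin{equation}\label{eq:zeta}
\zeta=re^{i\theta}=\tfrac{8\sqrt2}{N}\,z^{N/4},\qquad\text{in which}\qquad 64\,q\,dz^4=\frac{q}{z^n}\,d\zeta^4=(1+o(1))\,d\zeta^4 .
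\end{equation}

\begin{teo}\label{thm:existence}
For each non-zero polynomial $q$, the system \eqref{eq:toda} has a unique smooth solution on $\C$ with $u\geq u^0$. In the topology of smooth convergence on compact sets, it depends continuously on $q$ among the non-zero polynomials of degree at most $n$. If $q$ is monic of degree $n$, then in the coordinate $\zeta$
\begin{equation}\label{eq:decay}
|\uu|+|d\uu|\leq Ce^{-\epsilon r}\qquad\text{for } r\geq r_0,
\end{equation}
where $C,\epsilon,r_0>0$ are uniform for $q$ in a bounded set.
\end{teo}

\subsection{Comparison and compactness}
The system reads $\Delta u=\nabla V(u)$, where
\[
V(u)=e^{u_1-u_2}+\tfrac12e^{2u_2}+\tfrac12|q|^2e^{-2u_1}.
\]
The Hessian of $V$ is positive definite, with negative off-diagonal entries.

\begin{lemma}\label{lm:comparison}
Suppose $\Delta u\geq\nabla V(u)$ and $\Delta u'\leq\nabla V(u')$. Let $y=u-u'$, let $y^+$ be its componentwise positive part, and let $H$ be the mean of the Hessian of $V$ on the segment from $u'$ to $u$. Then, in the weak sense,
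\[
\Delta|y^+|^2\geq2\,y^+\cdot Hy^+\geq0 .
\]
\end{lemma}
\begin{proof}
Since $t\mapsto(t^+)^2$ is convex and $C^1$, we have $\Delta|y^+|^2\geq2y^+\cdot\Delta y\geq2y^+\cdot Hy$. Moreover $y^+\cdot Hy\geq y^+\cdot Hy^+$, because $H_{12}<0$.
\end{proof}

\begin{lemma}\label{lm:compact}
\begin{enumerate}[(i)]
\item A solution on a closed disc of radius $\rho$ is bounded above, on the concentric disc of radius $\rho/2$, in terms of $\rho$ and $\sup|q|$ only.
\item Let $q_i\to q\neq0$ be polynomials of bounded degree, and let $u^i\geq u^0(q_i)$ be solutions for $q_i$ on discs exhausting $\C$. Then a subsequence converges smoothly on compact sets to a solution $u\geq u^0(q)$ for $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Centre the disc at $0$ and put $e^\lambda=2\rho^2(\rho^2-|z|^2)^{-2}$, so that $\Delta\lambda=e^\lambda$. The pair $u'=(\frac32\lambda+2t,\frac12\lambda+t)$ satisfies $\Delta u'\leq\nabla V(u')$ as soon as
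\[
\tfrac32\leq e^t-|q|^2e^{-4\lambda-4t}\qquad\text{and}\qquad\tfrac12\leq e^{2t}-e^t .
\]
This holds for a large constant $t$. The subharmonic function $|(u-u')^+|^2$ vanishes near the boundary, so $u\leq u'$.

(ii) Fix a disc whose boundary contains no zero of $q$. For large $i$, the $u^i$ are uniformly bounded above on the disc by (i), and below on its boundary by hypothesis. From $\Delta u^i_2\leq e^{2u_2^i}\leq C$, the minimum principle bounds $u^i_2$ below on the disc. Then $\Delta u_1^i\leq e^{u_1^i-u_2^i}\leq C$ bounds $u_1^i$ below. Interior estimates and a diagonal argument finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
On a disc containing the zeros of $q$, minimize the convex functional $\int(\frac18|du|^2+V(u))$ in $W^{1,2}$ with boundary values $u^0$. By Trudinger's inequality $e^{|u|}\in L^p$ for all finite $p$, so the minimizer is a solution, smooth up to the boundary. The function $|(u^0-u)^+|^2$ vanishes on the boundary and near the zeros of $q$, and is subharmonic. Thus $u\geq u^0$. Letting the disc grow, Lemma~\ref{lm:compact}(ii) gives a solution on $\C$.

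Now let $q$ be monic and let $u\geq u^0$ be any solution. We work in the coordinate $\zeta$, on a region $r\geq r_0>1$ where the coefficient of $q$ is close to $1/64$. Lemma~\ref{lm:compact}(i) on unit discs shows that $\uu$ is bounded there. Lemma~\ref{lm:comparison} then gives $\Delta|\uu|^2\geq\epsilon^2|\uu|^2$ for some $\epsilon>0$. For $\eta>0$, the function $Ce^{-2\epsilon r}+\eta\log r$ satisfies the opposite inequality. It exceeds $|\uu|^2$ near infinity, and also on $r=r_0$ if $C$ is large, hence everywhere in between. Letting $\eta\to0$ gives the bound on $|\uu|$ in \eqref{eq:decay}. The bound on $|d\uu|$ follows from $|\Delta\uu|\leq C|\uu|$ and the interior gradient estimate.

For uniqueness we may assume that $q$ is monic. The difference of two solutions $u,u'\geq u^0$ tends to $0$ at infinity. So the subharmonic functions $|(u-u')^+|^2$ and $|(u'-u)^+|^2$ vanish. Continuity follows from uniqueness and Lemma~\ref{lm:compact}(ii).
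\end{proof}

\subsection{Construction of the maximal surface}
Let $u$ be this solution, and put
\[
a=\sqrt2\,e^{(u_1-u_2)/2},\qquad b=e^{u_2},\qquad c=qe^{-u_1},\qquad\text{so that } a^2bc=2q .
\]
We look for $\sigma:\C\to E$ and $\tau,\nu:\C\to E\otimes\C$ satisfying
\begin{equation}\label{eq:frame}
\begin{aligned}
\sigma_z&=a\tau,\\
\tau_z&=(\log a)_z\,\tau+b\nu+c\bar\nu,&\qquad \tau_{\bar z}&=-(\log a)_{\bar z}\,\tau+a\sigma,\\
\nu_z&=(\log ab)_z\,\nu+c\bar\tau,&\nu_{\bar z}&=-(\log ab)_{\bar z}\,\nu+b\tau .
\end{aligned}
\end{equation}
Equating mixed derivatives gives the integrability conditions
\[
2\Delta\log a=a^2-b^2-|c|^2,\qquad 2\Delta\log(ab)=b^2-|c|^2,\qquad (a^2bc)_{\bar z}=0 .
\]
The first two are the difference and the sum of the equations \eqref{eq:toda}, so all three hold.

We choose the frame $(\sigma,\tau,\bar\tau,\nu,\bar\nu)$ at $0$ so that
\[
\ip\sigma\sigma=-1,\qquad\ip\tau{\bar\tau}=1,\qquad\ip\nu{\bar\nu}=-1,
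\]
all other products vanish, and $(\operatorname{Re}\tau,-\operatorname{Im}\tau)$ is positively oriented. The equations \eqref{eq:frame} preserve these conditions. We call any resulting $\sigma$ a \emph{surface with differential $q$}. Fixing one initial frame for all $q$ gives a surface $\sigma_q$, whose frame depends continuously on $q$. The other surfaces with differential $q$ are the $g\sigma_q$ with $g\in G$. (Our $q$ is the $-q$ of \cite{TW20}; this sign does not affect the statements.)

The system \eqref{eq:frame} keeps its form under a change of coordinate $\phi$, if $\tau$ and $\nu$ are multiplied by $\phi'/|\phi'|$ and its square. In particular, for $T$ affine, $\sigma\circ T$ is a surface with differential $T^*q$.

\begin{prop}\label{prop:surface}
A surface $\sigma$ with differential $q$ is a conformal space-like immersion with induced metric $2a^2|dz|^2$, where $\inf a>0$. Denoting by $\Delta_\sigma$ the Laplacian of this metric,
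\begin{equation}\label{eq:maximal}
\Delta_\sigma\sigma=2\sigma,\qquad\ip{\sigma_{zz}}{\sigma_{zz}}=-4q .
\end{equation}
In particular $\sigma$ is complete and maximal. The map $\pr\circ\sigma:\C\to\R^2$ is an orientation-preserving diffeomorphism. If $q$ has a zero, the image of $\sigma$ spans $E$.
\end{prop}
\begin{proof}
The metric and \eqref{eq:maximal} are read from \eqref{eq:frame}, using $\Delta_\sigma=2a^{-2}\Delta$. By \eqref{eq:decay}, $a^2=2|q|^{1/2}e^{\uu_1-\uu_2}$ is bounded below. The map $\pr\circ\sigma$ preserves orientation and does not decrease the lengths of a complete metric. It is therefore a covering of $\R^2$, hence a diffeomorphism. At a zero of $q$, the vectors $\sigma,\sigma_z,\sigma_{zz}$ span $\sigma,\tau,\nu$, and so with their conjugates they span $E\otimes\C$.
\end{proof}

\section{The boundary at infinity of the maximal surface}\label{sec:boundary}

The \emph{boundary} of $\sigma$ is the set of accumulation points of the ray $\R^+\sigma(z)$ as $z\to\infty$. In this section $q$ is monic of degree $n$ and $\sigma=\sigma_q$. We prove the following.

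\begin{teo}\label{thm:boundary}
As $z\to\infty$ with $\arg z=2\pi k/N$, the ray $\R^+\sigma(z)$ converges to an isotropic ray $p_k(q)$, which depends continuously on $q$. The tuple $p(q)$ belongs to $\cP_N$, and the boundary of $\sigma$ is $\Lambda(p(q))$.
\end{teo}

\subsection{The frame in a flat coordinate}
We work on the universal cover of $\{r\geq r_0\}$, so that the angle $\theta$ in \eqref{eq:zeta} ranges over $\R$. Let $w$ be the function with $dw^4=64\,q\,dz^4$ and $dw/d\zeta\to1$ as $r\to\infty$, normalized by $w=\zeta$ at $(r,\theta)=(r_0,0)$. We take $r_0$ so large that $|dw/d\zeta-1|\leq\frac1{10}$. For $k\in\Z$, put $x_k=\operatorname{Re}(i^{-k}w)$. Then $x_{k+2}=-x_k$, and on sectors of bounded opening
\begin{equation}\label{eq:xk}
x_k=r\cos(\theta-k\pi/2)+o(r).
\end{equation}

Write \eqref{eq:frame} in the local coordinate $w$. Its coefficients become
\begin{equation}\label{eq:abc}
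a=\tfrac12e^{(\uu_1-\uu_2)/2},\qquad b=\tfrac1{\sqrt8}e^{\uu_2},\qquad c=\tfrac1{\sqrt8}e^{-\uu_1}.
\end{equation}
Let $\kappa=(\nu+\bar\nu)/\sqrt2$ and $e_*=i(\nu-\bar\nu)/\sqrt2$. If $\uu$ were zero, $2\partial_w$ would annihilate $e_*$ and permute cyclically $\sigma\mapsto\tau\mapsto\kappa\mapsto\bar\tau\mapsto\sigma$. We therefore introduce the real vectors
\[
e_k=\tfrac12\big(\sigma+i^k\tau+(-1)^k\kappa+i^{-k}\bar\tau\big),\qquad k\in\Z_4 .
\]
They satisfy $\ip{e_k}{e_{k+2}}=\ip{e_*}{e_*}=-1$, all other products vanish, and
\[
\sigma=\tfrac12(e_0+e_1+e_2+e_3).
\]
By \eqref{eq:decay}, the frame $F=(e_0,e_1,e_2,e_3,e_*)$ obeys
\begin{equation}\label{eq:F}
dF=F(D+\Theta),\qquad D=\mathrm{diag}(dx_0,dx_1,dx_2,dx_3,0),\qquad|\Theta|\leq Ce^{-\epsilon r}.
\end{equation}

The \emph{moving norm} $|\cdot|_\zeta$ is the Euclidean norm on $E$ for which $F(\zeta)$ is orthonormal. Note that $|\ip v{v'}|\leq|v|_\zeta|v'|_\zeta$.

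\subsection{Recessive vectors}

\begin{prop}\label{prop:recessive}
For each $k\in\Z$ there is a constant vector $v_k\in E$, depending continuously on $q$, such that
\begin{equation}\label{eq:recessive}
|e^{x_k}v_k-e_k|_\zeta\longrightarrow0\qquad\text{as } r\to\infty,\ \text{ uniformly for } |\theta-k\pi/2|\leq9\pi/8 .
\end{equation}
\end{prop}
\begin{proof}
Put $M=e^{-x_k}F$, so that $dM=M(D-dx_k\,\mathrm{Id}+\Theta)$. Consider a half-line in the coordinate $\zeta$ whose direction is within $\pi/5$ of $i^k$. In the coordinate $w$ its direction stays within $\pi/4$ of $i^k$, so the diagonal matrix $D-dx_k\,\mathrm{Id}$ is non-positive along it. For any Euclidean norm on $E$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
\|M(t)\|\leq\|M(0)\|\exp\int_0^t|\Theta| .
\end{equation}
Moreover, the diagonal entry of $D-dx_k\,\mathrm{Id}$ corresponding to the column $e_k$ is zero. Hence
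\begin{equation}\label{eq:column}
|d(e^{-x_k}e_k)|\leq\|M\|\,|\Theta| .
\end{equation}

We apply this twice. First fix a norm on $E$, and use the radial half-lines of the sector $S_k=\{|\theta-k\pi/2|\leq\pi/5\}$. By \eqref{eq:gronwall}, $M$ is bounded on $S_k$, so $|d(e^{-x_k}e_k)|\leq Ce^{-\epsilon r}$ there. Thus $e^{-x_k}e_k$ has a limit $v_k$ as $r\to\infty$ in $S_k$. The convergence is uniform for $q$ in a bounded set, so $v_k$ is continuous in $q$.

Next take a point $\zeta$ with $0\leq\pm(\theta-k\pi/2)\leq9\pi/8$ and $r$ large. Follow the half-line issuing from $\zeta$ in the direction of angle $k\pi/2\pm\pi/6$. This angle differs from $\theta$ by at most $23\pi/24$. So the half-line eventually lies in $S_k$, and at time $t$ its distance from the origin is at least $(r+t)\cos(23\pi/48)$. The integral $I$ of $|\Theta|$ along it therefore tends to $0$ as $r\to\infty$. Use now the norm $|\cdot|_\zeta$ of the starting point, for which $\|M(0)\|=e^{-x_k(\zeta)}$. By \eqref{eq:gronwall} and \eqref{eq:column},
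\[
\big|v_k-e^{-x_k(\zeta)}e_k(\zeta)\big|_\zeta\leq e^{-x_k(\zeta)}Ie^I .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:gram}
For all $k$, we have $\ip{v_k}{v_k}=\ip{v_k}{v_{k+1}}=0$ and $\ip{v_{k-1}}{v_{k+1}}=-1$.
\end{cor}
\begin{proof}
Let $r\to\infty$ with $\theta=k\pi/2$. For $j,l\in\{k-1,k,k+1\}$, \eqref{eq:recessive} gives
\[
\ip{v_j}{v_l}=e^{-x_j-x_l}\big(\ip{e_j}{e_l}+o(1)\big).
\]
Now $2x_k$ and $x_k+x_{k+1}$ tend to $+\infty$ by \eqref{eq:xk}, while $x_{k-1}+x_{k+1}=0$.
\end{proof}

\subsection{The polygon}
By Corollary~\ref{cor:gram}, the vectors $v_{k-1},\dots,v_{k+2}$ have Gram determinant $1$, and they span a hyperplane $W_k$ of signature $(2,2)$. Let $m_k$ be a normal to $W_k$ with $\ip{m_k}{m_k}=-1$. All four vectors satisfy \eqref{eq:recessive} on the sector
\[
Q_k=\{-\pi/8\leq\theta-k\pi/2\leq5\pi/8\}.
\]
After a choice of the sign of $m_k$, it follows that in the moving norm
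\begin{equation}\label{eq:basis}
e^{x_j}v_j=e_j+o(1)\quad(k-1\leq j\leq k+2),\qquad m_k=e_*+o(1)\qquad\text{on } Q_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The five vectors in \eqref{eq:basis} form a basis, related to $F$ by a matrix tending to the identity. Expanding $\sigma=\frac12\sum e_j$ in this basis gives
\[
\sigma=\sum_{j=k-1}^{k+2}\big(\tfrac12+o(1)\big)e^{x_j}v_j+o(1)\,m_k\qquad\text{on } Q_k,
\]
where the terms $o(1)$ are now scalars. Let $\mu=\max(x_k,x_{k+1})$. By \eqref{eq:xk}, $\mu-\max(x_{k-1},x_{k+2},0)\to+\infty$ on $Q_k$. So in a fixed norm
\begin{equation}\label{eq:edge}
2e^{-\mu}\sigma=e^{x_k-\mu}v_k+e^{x_{k+1}-\mu}v_{k+1}+o(1)\qquad\text{on } Q_k .
\end{equation}

Put $p_k=\R^+v_k$, which is continuous in $q$. By \eqref{eq:edge}, $\R^+\sigma\to p_k$ along $\theta=k\pi/2$, that is, along $\arg z=2\pi k/N$. In particular $p_{k+N}=p_k$. Also by \eqref{eq:edge}, as $z$ runs along a large circle from $\theta=k\pi/2$ to $\theta=(k+1)\pi/2$, the ray $\R^+\sigma(z)$ moves from near $p_k$ to near $p_{k+1}$ and stays uniformly close to the edge joining them. Hence the boundary of $\sigma$ is the union of the edges.

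For the same reason, the projected path of edges has the same winding number as the image of a large circle under $\pr\circ\sigma$. This number is one by Proposition~\ref{prop:surface}. Corollary~\ref{cor:gram} and Lemma~\ref{lm:local} now give $p\in\cP_N$.
\end{proof}

Every non-zero polynomial becomes monic after an affine change of variable. So every surface with differential of degree $n$ is bounded by a polygon with $n+4$ vertices. The next lemma holds for all of these surfaces.

\begin{lemma}\label{lm:sign}
Let $\Lambda(p)$ be the boundary of $\sigma$. If $v\in E$ satisfies $\ip v{p_k}\leq0$ for all $k$, then $\ip v\sigma\leq0$ on $\C$. In particular $\ip\xi\sigma\leq0$ for every $\xi\in\Lambda(p)$.
\end{lemma}
\begin{proof}
For $\eta>0$, the vector $v'=v+\eta\sum_jp_j$ has negative product with every point of $\Lambda(p)$. So $\ip{v'}\sigma$ is negative outside a compact set. By \eqref{eq:maximal} it has no positive maximum. Let $\eta\to0$.
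\end{proof}

\section{From polynomial quartic differentials to light-like polygons}\label{sec:homeo}

We now prove Theorem~\ref{thmB}. Until the final proof, we assume $n\geq1$.

\subsection{Definition of the map and continuity}
By Theorem~\ref{thm:boundary}, the map
\[
\Phi:\TQ_n\times G\to\cP_N,\qquad\Phi(q,g)=g\,p(q),
\]
is continuous. Let $T(z)=e^{2\pi i/N}z$. Then $\sigma_q\circ T=g\sigma_{T^*q}$ for some $g\in G$, and so
\begin{equation}\label{eq:equivariance}
p_{k+1}(q)=g\,p_k(T^*q)\qquad\text{for all } k .
\end{equation}
The image $\mathcal C$ of $\Phi$ is therefore invariant under $G\times\Z_N$. It consists of all $p\in\cP_N$ such that $\Lambda(p)$ bounds a surface with differential of degree $n$.

\subsection{Properness}

\begin{prop}\label{prop:closed}
The set $\mathcal C$ is closed in $\cP_N$.
\end{prop}
\begin{proof}
Let $p^i\in\mathcal C$ converge to $p\in\cP_N$. We pass to subsequences freely. Let $q_i$ be the differential of a surface bounded by $\Lambda(p^i)$. After translating and dilating the variable, we may assume that $q_i(0)=0$ and that the largest modulus of a coefficient of $q_i$ is $1$. Then $q_i\to q$, where $q\neq0$ and $q(0)=0$. So the degree $n'$ of $q$ satisfies $1\leq n'\leq n$.

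The boundary of $\sigma_{q_i}$ is $\Lambda_i=g_i\Lambda(p^i)$ for some $g_i\in G$. The boundary $\Lambda$ of $\sigma_q$ has $n'+4\geq5$ vertices. We will show that $\Lambda_i\to\Lambda$ and that the $g_i$ are bounded.

\smallskip
\emph{The polygons converge.} Let $\xi$ be a limit of points $\xi^i\in\Lambda_i$. By Lemma~\ref{lm:sign}, $\ip{\xi^i}{\sigma_{q_i}}\leq0$. Since $\sigma_{q_i}\to\sigma_q$ pointwise, we get $\ip\xi{\sigma_q}\leq0$, and therefore $\ip\xi{\xi'}\leq0$ for all $\xi'\in\Lambda$. Taking $\xi'$ with $\xi'_+=\xi_+$, we see from \eqref{eq:fibre} that $\xi\in\Lambda$. Thus $\Lambda_i\to\Lambda$ uniformly, as graphs over $S^1$.

Moreover each vertex of $\Lambda$ is a limit of vertices of $\Lambda_i$. Otherwise, the points of $\Lambda_i$ over a fixed arc around its projection would be mutually orthogonal for infinitely many $i$, and the same would hold for $\Lambda$.

\smallskip
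\emph{The isometries are bounded.} Let $\xi_1,\dots,\xi_5$ be consecutive vertices of $\Lambda$. Regarding rays as vectors in $S^1\times S^2$, we find indices $k_1,\dots,k_5$ and numbers $t^i_j>0$ with
\[
g_i\,p^i_{k_j}=t^i_j\,\xi^i_j,\qquad\xi^i_j\to\xi_j .
\]
Then $\ip{p^i_{k_j}}{p^i_{k_l}}=t^i_jt^i_l\ip{\xi^i_j}{\xi^i_l}$. Let $(j,l)$ be one of the pairs
\[
(1,3),\ (3,5),\ (5,2),\ (2,4),\ (4,1).
\]
We have $\ip{\xi_j}{\xi_l}<0$, so the indices $k_j$ and $k_l$ are neither equal nor adjacent. Hence $\ip{p_{k_j}}{p_{k_l}}<0$, and $t^i_jt^i_l$ has a finite positive limit. These five pairs form an odd cycle, so each $t^i_j$ has a finite positive limit. For example,
\[
t_1^2=\frac{(t_1t_3)(t_5t_2)(t_4t_1)}{(t_3t_5)(t_2t_4)} .
\]
Thus both $\xi^i_j$ and $g_i^{-1}\xi^i_j$ converge. For $j=1,\dots,4$, both limiting quadruples have Gram determinant $\ip{\xi_1}{\xi_3}^2\ip{\xi_2}{\xi_4}^2\neq0$, so each is a basis of a non-degenerate hyperplane. The isometry $g_i^{-1}$ also takes unit normals to unit normals. It therefore stays bounded.

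\smallskip
We may now assume $g_i\to g\in G$. Then $\Lambda=g\Lambda(p)$. Counting vertices gives $n'=n$, and $\Lambda(p)$ bounds $g^{-1}\sigma_q$. So $p\in\mathcal C$.
\end{proof}

\subsection{Injectivity}

\begin{lemma}\label{lm:unique}
Let $\sigma$ and $\sigma'$ be surfaces with differentials $q$ and $q'$ and with the same boundary. Then $\sigma=\sigma'\circ T$ and $q=T^*q'$ for an affine map $T$.
\end{lemma}
\begin{proof}
Put $B(z,z')=\ip{\sigma(z)}{\sigma'(z')}$. By Lemma~\ref{lm:sign}, each $\sigma'(z')$ has non-positive product with the vertices. By the same lemma, $B\leq0$. We improve this to $B\leq-1$.

Let $\chi(z)=\log(1+|z|^2)$. Since $\inf a>0$, both $\Delta_\sigma\chi$ and $\Delta_{\sigma'}\chi$ are bounded. For $\eta>0$, the function
\[
B_\eta(z,z')=B(z,z')-\eta\chi(z)-\eta\chi(z')
\]
attains a maximum. At a maximum point, the singular value decomposition gives orthonormal bases $X_1,X_2$ and $Y_1,Y_2$ of the two tangent planes with $\ip{X_i}{Y_j}=s_i\delta_{ij}$ and $s_i\geq0$. The vector $X_i-s_iY_i$ is orthogonal to a positive definite plane, so its square $1-s_i^2$ is non-positive. Thus $s_i\geq1$.

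Differentiate $B_\eta$ twice along the pair of geodesics tangent to $X_i$ and $Y_i$, and sum over $i$. By \eqref{eq:maximal},
\begin{align*}
0&\geq\ip{\Delta_\sigma\sigma}{\sigma'}+\ip{\sigma}{\Delta_{\sigma'}\sigma'}+2(s_1+s_2)-\eta(\Delta_\sigma\chi+\Delta_{\sigma'}\chi)\\
&\geq4B+4-4C\eta .
\end{align*}
So $B_\eta\leq-1+C\eta$ at its maximum, hence everywhere. Letting $\eta\to0$ gives $B\leq-1$.

Let $T=(\pr\circ\sigma')^{-1}\circ\pr\circ\sigma$. The vector $\sigma(z)-\sigma'(Tz)$ lies in the negative definite space $\ker\pr$, and its square is $-2-2B(z,Tz)\geq0$. Hence $\sigma=\sigma'\circ T$. The diffeomorphism $T$ is then conformal and preserves orientation, so it is affine. Finally $q=T^*q'$ by \eqref{eq:maximal}.
\end{proof}

\begin{prop}\label{prop:injective}
The map $\Phi$ is injective.
\end{prop}
\begin{proof}
Suppose $g\,p(q)=g'p(q')$. By Lemma~\ref{lm:unique}, $g\sigma_q=g'\sigma_{q'}\circ T$ and $q=T^*q'$. Since $q,q'\in\TQ_n$, we have $T(z)=e^{2\pi ij/N}z$ for some $j$. Taking limits along the positive real axis gives $g\,p_0(q)=g'p_j(q')$. So $p_0(q')=p_j(q')$, and $T$ is the identity. Hence $q=q'$. The image of $\sigma_q$ spans $E$, so $g=g'$.
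\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $n\geq1$. The map $\Phi$ is a continuous injection between manifolds of the same dimension $2(n-1)+10=2N$ (Lemma~\ref{lm:manifold}). By invariance of domain, $\mathcal C$ is open and $\Phi$ is a homeomorphism onto it. By Proposition~\ref{prop:closed}, $\mathcal C$ is also closed. Dividing by $G$, and then by $\Z_N$ with the help of \eqref{eq:equivariance}, we obtain a homeomorphism
\[
\MQ_n=\TQ_n/\Z_N\longrightarrow\mathcal C/(G\times\Z_N)\subset\MLP_N .
\]
Its image is connected, open and closed, so it is a connected component.

For $n=0$ both moduli spaces are points. Indeed, the vertices of any element of $\cP_4$ can be scaled so that $\ip{v_0}{v_2}=\ip{v_1}{v_3}=-1$. Two such quadruples have the same non-degenerate Gram matrix, so they differ by an isometry. This isometry preserves the orientation of $\Span(v_0,v_1)$, so it lies in $G$.
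\end{proof}

\section{Geometry of the minimal surface}\label{sec:minimal}

This section deduces Theorem~\ref{thmA} from \eqref{eq:basis} and Lemma~\ref{lm:unique}. We identify $\Sp(4,\R)/\U(2)$ with the space $\SO_0(2,3)/(\SO(2)\times\SO(3))$ of positive definite planes in $E$. Given $q_4$ of degree $n\geq1$, we put $q=-q_4/4$, and change the variable so that $q$ is monic. Let $f(z)$ be the tangent plane of $\sigma_q$ at $z$.

\subsection{The harmonic map}

\begin{prop}\label{prop:harmonic}
The map $f$ is conformal and harmonic, and $\tr((\partial f)^4)=q_4$.
\end{prop}
\begin{proof}
In \eqref{eq:frame}, the logarithmic terms give the connection on $f\oplus f^\perp$. The remaining terms of the $z$-derivatives give the endomorphism $\varphi=\partial f$. The frame
\[
(s_{-2},s_{-1},s_0,s_1,s_2)=(\bar\nu/ab,\ \bar\tau/a,\ \sigma,\ a\tau,\ ab\,\nu)
\]
is holomorphic for this connection, and $\varphi$ acts by
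\[
s_{-2}\mapsto s_{-1}\mapsto s_0\mapsto s_1\mapsto s_2+2q\,s_{-2},\qquad s_2\mapsto2q\,s_{-1}.
\]
So $\varphi$ is holomorphic, which means that $f$ is harmonic. The eigenvalues of $\varphi$ are $0$ and the fourth roots of $4q$. Hence $\tr\varphi^2=0$, and $f$ is conformal.

If $\pm\lambda_1,\pm\lambda_2$ are the eigenvalues of $\varphi$ in the four-dimensional representation, those on $E\otimes\C$ are $0$ and $\pm\lambda_1\pm\lambda_2$. Thus $\lambda_1^2+\lambda_2^2=0$ and $-4\lambda_1^4=4q$. The trace of $\varphi^4$ in dimension four is $4\lambda_1^4=-4q=q_4$.
\end{proof}

\subsection{Asymptotic behaviour}
We recall the standard description of flats. Let $(\hat v_j)_{j\in\Z_4}$ be isotropic vectors with $\ip{\hat v_j}{\hat v_{j+1}}=0$ and $\ip{\hat v_j}{\hat v_{j+2}}=-1$. The planes
\begin{equation}\label{eq:flat}
\Span\big(e^{x_0}\hat v_0-e^{-x_0}\hat v_2,\ e^{x_1}\hat v_1-e^{-x_1}\hat v_3\big),\qquad x_0+ix_1\in\C,
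\end{equation}
form a conformally parametrized maximal flat. Its eight Weyl chambers at infinity are the flags $\R\hat v_j\subset\Span(\hat v_j,\hat v_{j\pm1})$. They are arranged in a cycle, in which adjacent chambers share a line or a plane. Two opposite chambers lie in only one flat.

Put $\beta_k=-\ip{v_{k-1}}{v_{k+2}}$. By Corollary~\ref{cor:gram}, the quadruples
\begin{align*}
A_{2k}&:\quad(v_{k-1},\ v_k,\ v_{k+1},\ v_{k+2}-\beta_kv_{k+1}),\\
A_{2k+1}&:\quad(v_{k-1}-\beta_kv_k,\ v_k,\ v_{k+1},\ v_{k+2}),
\end{align*}
indexed by $k-1,\dots,k+2$ modulo $4$, define flats $A_j$. The modified vector spans the only line of $\Span(v_{k+1},v_{k+2})$ orthogonal to $v_{k-1}$, respectively of $\Span(v_{k-1},v_k)$ orthogonal to $v_{k+2}$. So the flats depend only on the polygon, and $A_{j+2N}=A_j$.

\begin{prop}\label{prop:asymptotic}
Parametrize $A_{2k}$ and $A_{2k+1}$ by $w$ as in \eqref{eq:flat}. The distance between $f$ and either parametrization tends to $0$ uniformly as $r\to\infty$ in $Q_k$.
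\end{prop}
\begin{proof}
On $Q_k$ we have $x_{k+2}-x_{k+1}=x_{k-1}-x_k=-(x_k+x_{k+1})\to-\infty$. So \eqref{eq:basis} gives $e^{x_j}\hat v_j=e_j+o(1)$ in the moving norm, for both quadruples. Also $f=\Span(e_0-e_2,e_1-e_3)$. Now apply $F^{-1}$, which is an isometry onto $\R^5$ with a fixed quadratic form. It sends $f$ to a fixed positive plane, and it sends the plane \eqref{eq:flat} to a plane converging to that one.
\end{proof}

To see that the flats are distinct, we need one more fact. In \cite{TW20} it corresponds to the non-vanishing of a Stokes factor, for which we did not find a proof there. For $q=z^n$, the Stokes matrices have been computed explicitly by Ma (\cite{Ma26}).

\begin{lemma}\label{lm:five}
If $n\geq1$, then $W_k\neq W_{k+1}$. That is, any five consecutive vertices span $E$.
\end{lemma}
\begin{proof}
The function $\delta=\uu_1+\uu_2\geq0$ satisfies $\Delta\delta=|q|^{1/2}e^{-2\uu_1}(e^{2\delta}-1)$, and it tends to $+\infty$ at the zeros of $q$. By the strong maximum principle, $\delta>0$. In the coordinate $w$ and for large $r$, Harnack's inequality shows that $\delta$ is comparable on each unit disc to its value at the centre. Since $|\Delta\uu|\leq C|\uu|\leq C\delta$, the gradient estimate gives $|d\uu|\leq C\delta$. By \eqref{eq:abc}, $b-c$ is comparable to $\delta$. Hence
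\begin{equation}\label{eq:harnack}
b-c>0\qquad\text{and}\qquad|d\log a|\leq C(b-c).
\end{equation}

After rotating $z$ we may take $k=0$. Suppose that $W_0=W_1$. By \eqref{eq:basis}, the constant vector $m=m_0$ then equals $e_*+o(1)$ in the moving norm on all of $Q_0\cup Q_1$. Write $w=x+iy$, and put $X=(e_0-e_2)/\sqrt2$ and $Y=(e_1-e_3)/\sqrt2=i(\tau-\bar\tau)/\sqrt2$. The equations \eqref{eq:frame} give
\[
Y_x=(\log a)_y\,X+(b-c)\,e_* .
\]
By \eqref{eq:harnack}, it follows that
\[
\partial_x\ip Ym=(b-c)(-1+o(1))<0\qquad\text{on } Q_0\cup Q_1,\text{ for large } r .
\]
Consider the curve $y=\text{const}$ through $\zeta=i\rho$, with $\rho$ large. Since $dw/d\zeta\to1$, its slope in the coordinate $\zeta$ is uniformly small. So it stays in $Q_0\cup Q_1$ with $r\geq\rho/2$, and goes to infinity at both ends. Along this curve $\ip Ym$ is strictly decreasing and tends to $0$ at both ends, which is impossible.
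\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop:harmonic} provides $f$. By Proposition~\ref{prop:asymptotic}, $f$ is uniformly asymptotic to $A_j$ on the sector $j\pi/N\leq\arg z\leq(j+1)\pi/N$.

The quadruples of $A_{2k-1}$ and $A_{2k}$ both contain $v_{k-1},v_k,v_{k+1}$. Their fourth vectors are orthogonal to $v_{k\pm1}$ but not to $v_k$. As $N\geq5$, these are not multiples of vertices. So neither of these two flats equals any of the other $A_j$, $j\in\Z_{2N}$. They also differ from each other, because their quadruples span $W_{k-1}\neq W_k$. The $2N$ flats are therefore distinct.

Let $c_{2k}$ and $c_{2k+1}$ be the flags with plane $\Span(v_k,v_{k+1})$ and with line $\R v_k$ and $\R v_{k+1}$ respectively. By inspection, $A_j$ contains the five successive chambers $c_{j-2},\dots,c_{j+2}$. So $A_j$ and $A_{j+1}$ share the four adjacent chambers $c_{j-1},\dots,c_{j+2}$. Any other chamber of $A_j$ is opposite to one of these four. It cannot be shared, since $A_j\neq A_{j+1}$.

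Finally, the shared chambers determine the lines $\R v_k$, and orthogonality determines which of them are adjacent. For $N\geq5$ the graph of non-adjacent pairs is connected, so negativity determines the rays up to a common sign. Thus the cycle of flats determines $\pm\Lambda(p(q))$. By Lemma~\ref{lm:unique}, it determines $\pm\sigma$ and $q$ up to an affine change of variable, and hence also $f$ and $q_4$.
\end{proof}

\end{document}
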